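\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin={2cm,2cm},vmargin={3cm,2.5cm}]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\tra}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pp}{Per}
\DeclareMathOperator{\id}{Id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[A short proof of spectral deviation estimates]{A short proof of the spectral deviation estimates for concentration operators on reproducing kernel Hilbert spaces}
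\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marceca, Romero, Speckbacher and Valentini that compares the number of eigenvalues of a concentration operator above a threshold with the measure of the domain. This number is the integral of a density with values in $[0,1]$, and Markov's inequality forces the density to be close to the indicator of the domain outside a boundary layer. No Hankel operators, Schatten quasi-norms or chaining arguments are needed.

Under the original hypotheses, the bounds come out with explicit constants and without their logarithmic factors.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Concentration operators}
Consider a reproducing kernel Hilbert space $\hh$ of square integrable functions on a metric measure space $(X,\dist,\mu)$, with orthogonal projection $P$. The \emph{concentration operator} of a Borel set $\Omega\subseteq X$ is
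\begin{equation}\label{eq_T}
T_\Omega f=P(1_\Omega f)\,,\qquad f\in\hh\,.
\end{equation}
Its quadratic form is the energy of $f$ on $\Omega$, so its large eigenvalues count the independent functions in $\hh$ that live mostly on that set. When the kernel is normalized and decays off the diagonal, one expects about $\mu(\Omega)$ such functions. The problem is to bound the \emph{spectral deviation}
\begin{equation}\label{eq_dev}
\Delta_\delta(\Omega):=\big|\#\{\lambda\in\sigma(T_\Omega):\lambda>\delta\}-\mu(\Omega)\big|\,,\qquad\delta\in(0,1)\,,
\end{equation}
explicitly in both $\Omega$ and $\tau:=\max\{\frac1\delta,\frac1{1-\delta}\}$.

\subsection{Two-parameter estimates}
The model case is time-frequency localization \cite{Da}, where the behavior for fixed $\delta$ and large $\Omega$ is described in \cite{DFN,Ol}. Comparing the traces of $T_\Omega$ and $T_\Omega^2$ gives a bound valid for all $\delta$, but linear in $\tau$; see \cite{AGR}. Marceca and Romero \cite{MR} obtained a much milder dependence on $\tau$. Marceca, Romero, Speckbacher and Valentini \cite[Theorem~2.2]{MRSV} extended this to vector-valued functions on metric measure spaces, in a form that is stable under discretization. Theirs is the theorem that we reprove.

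The only earlier proof that we know of is the one in \cite{MRSV}. It bounds \eqref{eq_dev} by means of a Schatten $p$-quasi-norm of the Hankel operator $(1-P)1_\Omega P$. Jensen's inequality and a weighted H\"older inequality reduce this quasi-norm to a double integral over $\Omega\times\Omega^c$, and the exponent $p$ and the weight are then tuned together. On doubling spaces, the double integral is estimated by telescoping along infinite chains of shrinking balls. Schatten quasi-norms are also the basic tool in recent work on Fourier concentration operators \cite{KL}.

\subsection{The density of the spectral projection}
We work directly with the function
\[
q(x)=\sum_{\lambda_j>\delta}\|e_j(x)\|^2\,,
\]
where the $e_j$ are orthonormal eigenfunctions of $T_\Omega$ with eigenvalues $\lambda_j$. The integral of $q$ is the eigenvalue count. Near the boundary of $\Omega$ we only use that $0\le q\le1$. Elsewhere we use Markov's inequality, which bounds $|q(x)-1_\Omega(x)|$ by $\tau$ times the mass that the kernel at $x$ places across the boundary. The width of the boundary layer is the one parameter to choose. Chains of balls are not needed either: to compare the values of a function at two points, we pass through its mean over a single ball that contains both.

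These ingredients have precedents. The function $q$ is a thresholded form of the accumulated spectrogram of Abreu, Gr\"ochenig and Romero \cite{AGR}, and its analogue in complex geometry is the partial density of states \cite{ZZ}. Computing traces as integrals of symbols goes back to Berezin \cite{Be}. That device, and the mass across the boundary, also appear in \cite{MR,MRSV}. Estimating a dimension through a pointwise bound on a sum like $q$ is in the spirit of Nitzan and Olevskii's proof of Landau's density theorems \cite{NO}. Finally, using a Poincar\'e inequality at a single scale is a known technique for non-local functionals \cite[Section~3]{MMS}, and our average over the centers of balls is essentially \cite[Lemma~3.2]{LPZ}. The contribution of this note is to show that these elementary tools give the whole theorem, in a stronger form. The proofs below do not rely on any of the cited results.

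\section{Results}

\subsection{Setup}
The framework and definitions in this section are those of \cite{MRSV}. The metric space $(X,\dist)$ is locally compact and $\sigma$-compact, the Borel measure $\mu$ is finite on compact sets, and $\Omega\subseteq X$ is compact. Functions take values in a separable Hilbert space $\HH$. The space $\hh$ is a closed subspace of $L^2(X,\HH)$ whose elements are defined everywhere and whose evaluation maps $E_x\colon\hh\to\HH$, $E_xf=f(x)$, are bounded. Its reproducing kernel is $K(x,y)=E_xE_y^*$. With $\|\cdot\|_{\mathcal S_2}$ the Hilbert--Schmidt norm, we set
\[
k(x,y):=\|K(x,y)\|_{\mathcal S_2}^2=k(y,x)\,.
\]
Eigenvalues are counted with multiplicity, so the count in \eqref{eq_dev} is the rank of the spectral projection $1_{(\delta,1]}(T_\Omega)$. It does not change if $T_\Omega$ is extended by zero to $L^2(X,\HH)$.

\subsection{Assumptions}
For $F\in\{\Omega,\Omega^c\}$ and $n\in\N_0$, consider the \emph{boundary layer}
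\[
L_n(F):=\{x\in F:\ \dist(x,F^c)\le2^n\}\,.
\]
The first two conditions below are in force throughout. The third is used only where stated.
\begin{enumerate}[label={\bf[C\arabic*]},ref={\bf[C\arabic*]},leftmargin=4em]
\item\label{c1} (Normalization.) $\int_Xk(x,y)\,d\mu(y)=1$ for all $x\in X$.
\item\label{c2} (Inflation.) For some $\gamma>0$,
\[
\nabla(\Omega):=\sup_{n\in\N_0,\ F\in\{\Omega,\Omega^c\}}2^{-\gamma(n-1)}\mu(L_n(F))<\infty\,.
\]
\item\label{c3} (Doubling.) For some $C_X\ge1$, one has $0<\mu(B_{2r}(x))\le C_X\,\mu(B_r(x))$ for all $x\in X$ and $r>0$.
\end{enumerate}
Small balls around any point are relatively compact, so under \ref{c3} every ball has finite, positive measure.

\subsection{Poincar\'e perimeter}
We write $u_B=\fint_Bu\,d\mu$ for the mean of $u$ over $B$.
\begin{definition}\label{def_per}
A function $u\in L^1_{\mathrm{loc}}(X)$ and a Borel function $\rho\ge0$ form a \emph{Poincar\'e pair} if, for some $\kappa\ge1$ and all balls of positive measure,
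\begin{equation}\label{eq_poin}
\fint_{B_r(x)}|u-u_{B_r(x)}|\,d\mu\le r\fint_{B_{\kappa r}(x)}\rho\,d\mu\,.
\end{equation}
The \emph{Poincar\'e perimeter} $\pp(\Omega)$ is the infimum of $\liminf_j\int_X\rho_j\,d\mu$ over all sequences of Poincar\'e pairs $(u_j,\rho_j)$ with $u_j$ locally Lipschitz and $u_j\to1_\Omega$ in $L^1_{\mathrm{loc}}(X)$.
\end{definition}
The dilation $\kappa$ may vary along the sequence, so our estimates must not depend on it.

\subsection{Off-diagonal decay of the reproducing kernel}
For each $x$, the sets $A_{0,x}=B_1(x)$ and $A_{n,x}=B_{2^n}(x)\smallsetminus B_{2^{n-1}}(x)$, $n\ge1$, partition $X$. The decay of the kernel is measured by
\[
N(s):=\sum_{n\ge0}\sup_{x\in X}\int_{A_{n,x}}(1+\dist(x,y))^s\,k(x,y)\,d\mu(y)\,,\qquad s\ge0\,.
\]

\subsection{Main result}
We shall prove the following bounds for the deviation \eqref{eq_dev}.
\begin{theorem}\label{th_main}
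Suppose that \ref{c1} and \ref{c2} hold, and let $\delta\in(0,1)$ and $\tau=\max\{\frac1\delta,\frac1{1-\delta}\}$. Then
\begin{equation}\label{eq_main1}
\Delta_\delta(\Omega)\le2\,\nabla(\Omega)\cdot\inf_{s\ge\gamma}\big(\tau N(s)\big)^{\frac\gamma s}\,.
\end{equation}
If \ref{c3} holds as well, then
\begin{equation}\label{eq_main2}
\Delta_\delta(\Omega)\le\big(\nabla(\Omega)+4C_X^3\pp(\Omega)\big)\cdot\inf_{s\ge1}\big(\tau N(s)\big)^{\frac{\gamma}{s+\gamma-1}}\,.
\end{equation}
\end{theorem}

This contains \cite[Theorem~2.2]{MRSV}. In that statement the prefactors are absolute multiples of $\nabla(\Omega)$ and of $C_X^4\max\{\nabla(\Omega),\pp(\Omega)\}$, and the expressions under the two infima carry the additional factors
\[
\Big(\log^*\big((\tau N(s))^{\frac1s}\big)\Big)^{1-\frac\gamma s}
\qquad\text{and}\qquad
\Big(\log^*\big((\tau N(s))^{\frac1{s+\gamma-1}}\big)\Big)^{\frac{s-1}{s+\gamma-1}}\,,
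\]
where $\log^*t=\max\{1,\log t\}$. Both factors are at least $1$.

The same argument removes the iterated logarithm from \cite[Corollary~2.3]{MRSV}, with a constant that we allow to depend on $\gamma$.
\begin{corollary}[Exponential decay]\label{cor_exp}
Suppose that \ref{c1} and \ref{c2} hold and that, for some $\alpha,\beta>0$,
\[
D:=\sup_{x\in X}\int_Xe^{\alpha\,\dist(x,y)^{1/\beta}}k(x,y)\,d\mu(y)<\infty\,.
\]
Then $\Delta_\delta(\Omega)\le C_{\alpha,\beta,\gamma}\,\nabla(\Omega)\,\big(\log^*(\tau D)\big)^{\beta\gamma}$ for all $\delta\in(0,1)$.
\end{corollary}

\subsection{Organization}
Section~\ref{sec_prel} fixes notation and records two identities. Section~\ref{sec_per} bounds the interaction between $\Omega$ and $\Omega^c$ at a given scale, and Section~\ref{sec_dev} contains the spectral argument and the proofs of the results above. Section~\ref{sec_ex}, which is not needed for those proofs, shows that \eqref{eq_main1} is sharp for $\gamma\ge1$.

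\section{Preliminaries}\label{sec_prel}

\subsection{Notation}
Since $X$ is $\sigma$-compact, $\mu$ is $\sigma$-finite and $\hh$ is separable. Expanding $K$ in an orthonormal basis of $\hh$ shows that $k$ is jointly measurable, so Tonelli's theorem applies to the integrals below. For $n\in\N_0$, let
\[
k_n(x,y):=1_{A_{n,x}}(y)\,k(x,y)\,,\qquad a_n:=\sup_{x\in X}\int_Xk_n(x,y)\,d\mu(y)\,.
\]
Each $k_n$ is symmetric, and $\sum_nk_n=k$. Condition \ref{c1} and the definition of $N(s)$ give
\begin{equation}\label{eq_N}
N(s)\ge1\qquad\text{and}\qquad\sum_{n\ge1}2^{s(n-1)}a_n\le N(s)\,.
\end{equation}

\subsection{Berezin symbols}
Fix an orthonormal basis $\{g_i\}$ of $\HH$. The \emph{symbol} of a bounded positive operator $S$ on $\hh$ is
\[
\widetilde S(x):=\tra(E_xSE_x^*)=\sum_i\langle SE_x^*g_i,E_x^*g_i\rangle\,,\qquad x\in X\,.
\]
The map $S\mapsto\widetilde S$ is additive, positively homogeneous and order preserving.

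\begin{lemma}\label{lem_symb}
For every Borel set $F\subseteq X$ and every orthogonal projection $Q$ on $\hh$,
\[
\widetilde{T_F}(x)=\int_Fk(x,y)\,d\mu(y)\qquad\text{and}\qquad\int_X\widetilde Q\,d\mu=\rank Q\,.
\]
In particular, by \ref{c1}, the symbol of $\id=T_X$ is the constant $1$.
\end{lemma}
\begin{proof}
We have $\langle T_Ff,f\rangle=\int_F\|f\|^2\,d\mu$ and $(E_x^*g_i)(y)=K(y,x)g_i$. Summing over $i$ gives the first identity. If $\{e_j\}$ is an orthonormal basis of the range of $Q$, then
\[
\widetilde Q(x)=\sum_{i,j}|\langle E_x^*g_i,e_j\rangle|^2=\sum_{i,j}|\langle g_i,e_j(x)\rangle|^2=\sum_j\|e_j(x)\|^2\,,
\]
and integrating gives the second.
\end{proof}

\section{Non-local perimeters}\label{sec_per}
The interaction between $\Omega$ and its complement at scale $2^n$ is
\[
I_n:=\int_\Omega\int_{\Omega^c}k_n(x,y)\,d\mu(y)\,d\mu(x)\,.
\]
As $k_n$ is symmetric, $I_n$ is unchanged when $\Omega$ and $\Omega^c$ are exchanged. Part (i) of the next lemma is the observation behind \cite[Lemma~4.6]{MRSV}. Part (ii) takes the place of the chaining argument in \cite[Lemma~4.7]{MRSV}.

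\begin{lemma}\label{lem_per}
Let $n\in\N_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_n\le\nabla(\Omega)\,2^{\gamma(n-1)}a_n$.
\item If \ref{c3} holds and $\pp(\Omega)<\infty$, then $I_n\le4C_X^3\pp(\Omega)\,2^{n-1}a_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The inner integral in $I_n$ is at most $a_n$, and it vanishes unless $x\in L_n(\Omega)$. Now apply \ref{c2}.

\smallskip
(ii) Put $r=2^n$ and $B^z=B_{2r}(z)$. If $y,z\in B_r(x)$, then $x,y\in B^z\subseteq B_{4r}(x)$, and hence $\mu(B^z)\le C_X^2\,\mu(B_r(x))$. Integrating over $z\in B_r(x)$, we see that
\begin{equation}\label{eq_cover}
1\le C_X^2\int_X\frac{1_{B^z}(x)\,1_{B^z}(y)}{\mu(B^z)}\,d\mu(z)\qquad\text{whenever }k_n(x,y)\ne0\,.
\end{equation}
Let $(u,\rho)$ be a Poincar\'e pair with dilation $\kappa$, and put $t=2\kappa r$. We use the triangle inequality $|u(x)-u(y)|\le|u(x)-u_{B^z}|+|u(y)-u_{B^z}|$, the fact that $k_n$ integrates to at most $a_n$ in either variable, and \eqref{eq_poin}, to get
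\[
\frac1{\mu(B^z)}\int_{B^z}\int_{B^z}|u(x)-u(y)|\,k_n(x,y)\,d\mu(y)\,d\mu(x)
\le2a_n\fint_{B^z}|u-u_{B^z}|\,d\mu
\le4ra_n\fint_{B_t(z)}\rho\,d\mu\,.
\]
Integrate this in $z$. By \eqref{eq_cover} and Tonelli's theorem,
\begin{align*}
\int_X\int_X|u(x)-u(y)|\,k_n(x,y)\,d\mu(y)\,d\mu(x)
&\le4C_X^2\,ra_n\int_X\rho(w)\int_{B_t(w)}\frac{d\mu(z)}{\mu(B_t(z))}\,d\mu(w)\\
&\le4C_X^3\,ra_n\int_X\rho\,d\mu\,,
\end{align*}
because $\mu(B_t(w))\le\mu(B_{2t}(z))\le C_X\,\mu(B_t(z))$ for $z\in B_t(w)$. This bound does not involve $\kappa$.

Now take pairs $(u_j,\rho_j)$ as in Definition~\ref{def_per}. Pass to a subsequence along which $\int_X\rho_j\,d\mu$ tends to its lower limit and, using $\sigma$-compactness, $u_j\to1_\Omega$ almost everywhere. Fatou's lemma gives
\[
2I_n=\int_X\int_X|1_\Omega(x)-1_\Omega(y)|\,k_n(x,y)\,d\mu(y)\,d\mu(x)\le4C_X^3\,2^na_n\lim_{j\to\infty}\int_X\rho_j\,d\mu\,.
\]
Taking the infimum over all such sequences proves (ii).
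\end{proof}

\section{Spectral deviation for concentration operators}\label{sec_dev}

\subsection{A boundary layer estimate}
The next proposition is the only step that involves the spectrum of $T_\Omega$.

\begin{proposition}\label{prop_layer}
For every $\delta\in(0,1)$ and $R\ge1$,
\[
\Delta_\delta(\Omega)\le\nabla(\Omega)\,R^\gamma+\tau\sum_{n:\ 2^{n-1}>R}I_n\,.
\]
\end{proposition}
\begin{proof}
Let $Q=1_{(\delta,1]}(T_\Omega)$ and $q=\widetilde Q$. For $t\in[0,1]$ we have $1_{(\delta,1]}(t)\le\tau t$ and $1_{[0,\delta]}(t)\le\tau(1-t)$. Since $0\le T_\Omega\le\id$ and $\id-T_\Omega=T_{\Omega^c}$, the spectral theorem yields
\[
0\le Q\le\tau\,T_\Omega\qquad\text{and}\qquad0\le\id-Q\le\tau\,T_{\Omega^c}\,.
\]
Take symbols. By Lemma~\ref{lem_symb}, for every $x\in X$,
\begin{equation}\label{eq_markov}
0\le q(x)\le\tau\int_\Omega k(x,y)\,d\mu(y)\qquad\text{and}\qquad0\le1-q(x)\le\tau\int_{\Omega^c}k(x,y)\,d\mu(y)\,.
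\end{equation}
The same lemma gives $\rank Q=\int_Xq\,d\mu\le\tau\mu(\Omega)<\infty$, and thus
\[
\rank Q-\mu(\Omega)=\int_{\Omega^c}q\,d\mu-\int_\Omega(1-q)\,d\mu\,.
\]
Both integrals are non-negative, so $\Delta_\delta(\Omega)\le\int_F|q-1_\Omega|\,d\mu$ for $F=\Omega$ or for $F=\Omega^c$.

Choose $m\in\N$ with $2^{m-1}\le R<2^m$. On the layer $L_m(F)$ we use $|q-1_\Omega|\le1$. If $x\in F\smallsetminus L_m(F)$, then $F^c$ does not meet $B_{2^m}(x)$, and \eqref{eq_markov} gives
\[
|q(x)-1_\Omega(x)|\le\tau\int_{F^c}k(x,y)\,d\mu(y)=\tau\sum_{n>m}\int_{F^c}k_n(x,y)\,d\mu(y)\,.
\]
Therefore
\[
\int_F|q-1_\Omega|\,d\mu\le\mu(L_m(F))+\tau\sum_{n>m}I_n\,.
\]
To finish, note that $\mu(L_m(F))\le\nabla(\Omega)R^\gamma$ by \ref{c2}, and that $n>m$ exactly when $2^{n-1}>R$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th_main}]
We prove both estimates at once. Set $(\theta,M)=(\gamma,\nabla(\Omega))$ for \eqref{eq_main1}, and $(\theta,M)=(1,4C_X^3\pp(\Omega))$ for \eqref{eq_main2}. Let $s\ge\theta$. We may assume that $M$ and $N(s)$ are finite. In both cases Lemma~\ref{lem_per} says that $I_n\le M\,2^{\theta(n-1)}a_n$. Hence, for $R\ge1$, by \eqref{eq_N},
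\[
\sum_{n:\ 2^{n-1}>R}I_n\le MR^{\theta-s}\sum_{n\ge1}2^{s(n-1)}a_n\le MR^{\theta-s}N(s)\,.
\]
Take $R=(\tau N(s))^{1/(s+\gamma-\theta)}$, which is at least $1$ by \eqref{eq_N}. Then $\tau N(s)R^{\theta-s}=R^\gamma$, and Proposition~\ref{prop_layer} gives
\[
\Delta_\delta(\Omega)\le\big(\nabla(\Omega)+M\big)R^\gamma=\big(\nabla(\Omega)+M\big)\big(\tau N(s)\big)^{\frac\gamma{s+\gamma-\theta}}\,.
\]
It remains to take the infimum over $s\ge\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_exp}]
We have $D\ge1$ by \ref{c1}, and $a_n\le D\exp(-\alpha\,2^{(n-1)/\beta})$ for $n\ge1$. Take $R=\big(1+\frac2\alpha\log(\tau D)\big)^\beta$. If $2^{n-1}>R$, then $\tau D\le\exp(\frac\alpha2\,2^{(n-1)/\beta})$, and so $\tau a_n\le\exp(-\frac\alpha2\,2^{(n-1)/\beta})$. Proposition~\ref{prop_layer} and Lemma~\ref{lem_per}(i) now give
\[
\Delta_\delta(\Omega)\le\nabla(\Omega)\Big(R^\gamma+\sum_{j\ge0}2^{\gamma j}\exp\big(-\tfrac\alpha2\,2^{j/\beta}\big)\Big)\,.
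\]
The series converges, and $R\le(1+\frac2\alpha)^\beta\big(\log^*(\tau D)\big)^\beta$.
\end{proof}

\section{An example}\label{sec_ex}
We check that, for any $s\ge\gamma\ge1$, the bound $2\nabla(\Omega)(\tau N(s))^{\gamma/s}$ is attained up to a factor depending only on $\gamma$, with $\tau$ arbitrarily large. We make no such claim for \eqref{eq_main2}.

Let $X=\Z$, with counting measure and $\dist(x,y)=|x-y|^{1/\gamma}$, and let $\HH=\C^2$. Given $\ell\in\N$, put $\varepsilon=(1+\ell^{1/\gamma})^{-s}\le\frac12$, and let $\hh$ be the closed span of the orthonormal functions
\[
e_j=\big(\sqrt{1-\varepsilon}\;1_{\{j\}},\ \sqrt\varepsilon\;1_{\{j+\ell\}}\big)\,,\qquad j\in\Z\,.
\]
Then $k(x,x)=(1-\varepsilon)^2+\varepsilon^2$ and $k(x,x\pm\ell)=\varepsilon(1-\varepsilon)$, while $k$ vanishes elsewhere. Thus \ref{c1} holds and $N(s)\le3$. For $\Omega=\{1,\dots,\ell\}$, each layer $L_n(F)$ has at most $2\cdot2^{\gamma n}$ points, so $\nabla(\Omega)\le2^{\gamma+1}$. Moreover,
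\[
T_\Omega e_j=\big((1-\varepsilon)1_\Omega(j)+\varepsilon1_\Omega(j+\ell)\big)e_j\,,
\]
so the non-zero eigenvalues are $\ell$ copies of $1-\varepsilon$ and $\ell$ copies of $\varepsilon$. With $\delta=\varepsilon/2$ we have $\tau=2/\varepsilon$ and
\[
\Delta_\delta(\Omega)=\ell\,,\qquad\text{whereas}\qquad2\,\nabla(\Omega)\big(\tau N(s)\big)^{\gamma/s}\le2^{\gamma+2}\cdot6\,(1+\ell^{1/\gamma})^\gamma\le24\cdot4^\gamma\,\ell\,.
\]
Letting $\ell\to\infty$ shows in particular that the exponent $\gamma/s$ cannot be lowered.

\end{document}
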